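\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathscr{A}}
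\newcommand{\sD}{\mathscr{D}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\num}{\mathrm{num}}

\title{Kodaira-type Vanishings via the affine cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wei's Kawamata--Viehweg type vanishing for mixed twistor $\sD$-modules. It also yields his Saito type vanishing, and the relative forms of both. We move the module to an affine cone, with nontrivial monodromy along the rulings, and read off the vanishing from the de Rham complex at the vertex. The proof needs no general hyperplane sections, no Artin vanishing and no branched covers.
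\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety, and $D=D_1+\dots+D_n$ a reduced normal crossing divisor on it. For $\bd\in\R^n$ we write $\bd D=\sum d_iD_i$. Vectors are compared entry by entry, and $\0,\1$ are the constant vectors.

Saito extended the Kodaira--Akizuki--Nakano theorem to mixed Hodge modules \cite[\S2.g]{Sa90}. Wei \cite{W22} carried it further, to the mixed twistor $\sD$-modules of Sabbah and Mochizuki \cite{Sab05}, \cite{Moc15}. To state his results, let $\sR_X$ be the sheaf of rings on $X\times\C_\lambda$ generated by holomorphic functions and the operators $\eth=\lambda\partial$, for vector fields $\partial$ on $X$. Using only logarithmic vector fields gives the subring $\sR_{(X,D)}$. We call a right $\sR_X$-module a \emph{twistor module} if it is the component $\cM''$ of an algebraic graded polarizable mixed twistor $\sD$-module $(\cM',\cM'',C)$. We write $\Xi\cM=\cM/\lambda\cM$, which is $\Xi_{\mathrm{Dol}}\cM$ in \cite{W22}. De Rham complexes are placed in degrees $-\dim X,\dots,0$. For a divisor $E$, the naive localization is $\cM(*E)$, and the two localizations in the category of twistor modules are $\cM[*E]$ and $\cM[!E]$.

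\begin{thm}[{\cite[Theorem 1.3]{W22}}]\label{T:Saito}
Let $\cM$ be a twistor module and $E$ a reduced divisor on $X$. If $L$ is a semi-ample divisor and $L+dE$ is ample for some integer $d\geq0$, then
\begin{align*}
\HH^i\big(\DR_X(\Xi\cM[*E])\otimes\cO_X(L)\big)&=0\quad\text{for } i>0,\\
\HH^i\big(\DR_X(\Xi\cM[!E])\otimes\cO_X(-L)\big)&=0\quad\text{for } i<0.
\end{align*}
\end{thm}

The main result of \cite{W22} allows fractional coefficients. It involves the intersections $\bV_\bd\cM(*D)=\bigcap V^{D_i}_{d_i}\cM(*D)$ of the Kashiwara--Malgrange (KM) filtrations near $\lambda=0$, and a compatibility condition on them, which we recall in Definition \ref{D:compatible}.

\begin{thm}[{\cite[Theorem 1.4]{W22}}]\label{T:KV}
Let $\cM$ be a twistor module on $X$ such that $\cM(*D)$ is $V$-compatible. Write $D=B+C$, and let $A$ be a semi-ample divisor with $A+\be C$ ample for some $\be\geq\0$. If a divisor $L$ satisfies
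\[
L\equiv_{\num}aA+\bb B+\bc C,
\]
with real coefficients and $a>0$, then
\begin{align*}
\HH^i\big(\DR_{(X,D)}(\Xi\bV^B_{<-\bb}\bV^C_{-\bc}\cM(*D))\otimes\cO_X(L)\big)&=0\quad\text{for } i>0,\\
\HH^i\big(\DR_{(X,D)}(\Xi\bV^B_{\bb}\bV^C_{<\bc}\cM(*D))\otimes\cO_X(-L)\big)&=0\quad\text{for } i<0.
\end{align*}
\end{thm}

Wei proves Theorem \ref{T:Saito} by Saito's method. The module is resolved along a flag of non-characteristic hypersurfaces, each term is identified by means of a cyclic cover, and Artin vanishing is applied. He then reduces Theorem \ref{T:KV} to Theorem \ref{T:Saito} by a twist from $\mathrm{Pic}^0$, a Bloch--Gieseker cover and a second cyclic cover. That reduction needs a theory of multi-indexed filtrations, including a direct image theorem for them, adapted from \cite{Koc18}.

We replace all these reductions by one construction. Suppose, for illustration, that $D=0$ and $L$ is ample. Choose $N\geq2$ with $NL$ very ample. Let $T$ be the total space of $\cO_X(-NL)$, with fibre coordinate $z$, and let $\pi:T\to\C^m$ contract the zero section to the vertex of the cone over $X$. Pull $\cM$ back to $T$ and twist it by $z^{1/N}$. Since the monodromy around the zero section is not $1$, the direct image under $\pi$ is a single twistor module, and so its de Rham complex lies in degrees $\leq0$. At the vertex, and modulo $\lambda$, this complex is built from the cohomology of $\DR_X(\Xi\cM)\otimes\cO_X((1+kN)L)$, $k\geq0$. This gives the vanishing in positive degrees. Twisting by $z^{-1/N}$ and taking local cohomology at the vertex gives the vanishing in negative degrees.

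Fractional coefficients along $D$ only add further exponents to the twist, so Theorem \ref{T:KV} is proved directly, and Theorem \ref{T:Saito} follows from the case of a smooth divisor. Of the multi-indexed theory we need a single comparison statement, which we prove from the definitions. From the theory of twistor modules we quote only the foundational properties in Theorem \ref{T:facts}.

Several ingredients have a history. Passing to the cone is a classical link between Akizuki--Nakano vanishing and Steenbrink's local vanishing \cite{St85}; see \cite[Example 4.7]{Ka25} for a recent use. For mixed Hodge modules, Hiatt \cite{Hi22} deduces local vanishing from Saito vanishing, in the direction opposite to ours. The perversity argument of Lemma \ref{L:single} is a variant of one that he uses, following \cite{KS21}. Recording a fractional twist as monodromy on a punctured line bundle is the point of view of twisted Hodge modules. Kodaira vanishing for those is proved in \cite{DV23} and \cite{SY23}, and applied to $\Q$-divisors in \cite{DY25}. Our rank one connection is that of Esnault and Viehweg \cite[\S3]{EV92}. The statement of Proposition \ref{P:log}, the B\'ezout argument of Remark \ref{R:Bezout} and the perturbation of indices in \S5 are taken from \cite{W22}. See \cite{DY26} for a related localization formula for Hodge modules. Other proofs are known for Hodge modules \cite{Sch16}, \cite{Kim23}, and for parabolic Higgs bundles \cite{AHL}, \cite{DH}. We know of none besides Wei's in the generality of Theorem \ref{T:KV}.

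In \S2 we state one relative theorem from which everything follows. The logarithmic comparison is proved in \S3, the cone is constructed in \S4, and the vanishings are proved in \S5.

We use the analytic topology throughout. An unadorned $\otimes$ is over the structure sheaf, and $h_+$ is the derived direct image of $\sR$-modules. A module is \emph{strict} if it has no $\cO_{\C_\lambda}$-torsion.

\section{Relative vanishings}

Let $f:X\to S$ be a morphism of smooth varieties, and $D$ a reduced normal crossing divisor on $X$. Put $\sA_{(X,D)}=\Xi\sR_{(X,D)}=\operatorname{Sym}\cT_X(-\log D)$. For an $\sA_{(X,D)}$-module $\cE$, set
\[
\DR_{(X,D)/S}\cE=\cE\otimes^L_{\sA_{(X,D)}}f^*\sA_S .
\]
This is represented by the $\cO_X$-linear Koszul complex with
\begin{equation}\label{E:Koszul}
\cE\otimes{\textstyle\bigwedge^k}\cT_X(-\log D)\otimes f^*\sA_S
\end{equation}
in degree $-k$, in which a vector field $v$ acts by $v\otimes1-1\otimes df(v)$. We omit $D$ when it is zero, and $S$ when it is a point. Let $h:X\to X'$ be proper over $S$, and suppose that both $\cM$ and $h_+\cM$ are strict modules in degree $0$. Reducing the definition of $h_+$ modulo $\lambda$ and using the projection formula, we get
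\begin{equation}\label{E:push}
Rh_*\DR_{X/S}(\Xi\cM)\simeq\DR_{X'/S}(\Xi h_+\cM).
\end{equation}

\begin{thm}\label{T:main}
Let $f:X\to S$ be a projective morphism of smooth quasi-projective varieties, and $\cM$ a twistor module on $X$ such that $\cM(*D)$ is $V$-compatible. For a divisor $L$ and $\bd\in\R^n$, put
\[
F=\DR_{(X,D)/S}\big(\Xi\bV_\bd\cM(*D)\big)\otimes\cO_X(L).
\]
\begin{enumerate}
\item If $L+\bd D$ is $f$-ample, then $R^if_*F=0$ for $i>0$.
\item If $-(L+\bd D)$ is $f$-ample, then $R^if_*F=0$ for $i<0$.
\end{enumerate}
\end{thm}

\begin{coro}\label{C:relative}
Theorems \ref{T:Saito} and \ref{T:KV} hold for any such $f$, with ampleness, semi-ampleness, numerical equivalence and de Rham complexes taken relative to $S$, and with $R^if_*$ in place of $\HH^i$.
\end{coro}

The corollary contains \cite[Theorems 2.1 and 2.2]{W22}.

\section{KM-filtrations and logarithmic comparison}

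The arguments of this section take place on stalks at a point $(x,0)\in X\times\C_\lambda$. Let $D_1,\dots,D_r$ now be the analytic branches of $D$ at $x$, defined by coordinates $t_1,\dots,t_r$, and put $\Theta_i=t_i\eth_{t_i}$. In global statements, branches of the same component carry the same index. A \emph{polynomial with levels in} $\Sigma\subset\R$ is a product of factors
\[
s-a\lambda+\beta-\bar\beta\lambda^2,\qquad a\in\Sigma,\ \beta\in\C .
\]

\begin{definition}\label{D:KM}
Let $\cN$ be a strict $\sR_X(*D)$-module. A \emph{KM-filtration} of $\cN$ along $D_i$ is an increasing exhaustive filtration $(V^i_a)_{a\in\R}$, right continuous and with a discrete set of jumps, such that for all $a$:
\begin{enumerate}
\item $V^i_a$ is finitely generated over $\sR_{(X,D_i)}(*(D-D_i))$, and $V^i_at_i=V^i_{a-1}$;
\item $V^i_a/V^i_{<a}$ is strict, and is killed by a polynomial in $\Theta_i$ with level $a$.
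\end{enumerate}
\end{definition}

\begin{remark}\label{R:Bezout}
Two polynomials with disjoint sets of levels are coprime over $\C(\lambda)$, so some combination of them is a nonzero polynomial in $\lambda$. Hence \emph{an element of a strict module that is killed by two such polynomials in $\Theta_i$ is zero.}

In particular, KM-filtrations are unique. Given two of them, $V$ and $V'$, we have $V_a\subset V'_{a+k}$ for some integer $k>0$, and so $V_{a-k}\subset V'_a$. The image of $V_a$ in the strict module $V'_{a+k}/V'_a$ is then killed by polynomials with levels in $(a-k,a]$ and in $(a,a+k]$. Thus $V_a\subset V'_a$.
\end{remark}

Here is what we use from the general theory. The local assertions also hold on analytic open subsets.

\begin{thm}[Sabbah, Mochizuki]\label{T:facts}
Let $\cM$ be a twistor module on a smooth variety $X$.
\begin{enumerate}
\item $\cM$ is strict and coherent. A morphism of mixed twistor $\sD$-modules has twistor modules as kernel, image and cokernel. For $\alpha\in\C^*$, the $\sD_X$-module $\Xi_\alpha\cM=\cM/(\lambda-\alpha)\cM$ is holonomic, and vanishes only if $\cM=0$.
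\item For $h$ projective, each $\cH^ih_+\cM$ is a twistor module. If $\cM$ is supported on a smooth subvariety, it is the direct image of a twistor module on that subvariety.
\item For a divisor $E$, the modules $\cM[*E]$ and $\cM[!E]$ are twistor modules, and $\cM\to\cM[*E]$ underlies a morphism. We have $\cM[*E][*E']=\cM[*(E\cup E')]$, and $\Xi_\alpha(\cM[*E])=(\Xi_\alpha\cM)(*E)$ for generic $\alpha$.
\item If $E=\{t=0\}$ for a coordinate $t$, then $\cM(*E)$ has a KM-filtration. Near $\lambda=0$, its graded pieces are finite direct sums of twistor modules on $E$, the nearby cycles, and
\[
\cM[*E]=V_0\otimes_{\sR_{(X,E)}}\sR_X\subset\cM(*E),\qquad
\cM[!E]=V_{<0}\otimes_{\sR_{(X,E)}}\sR_X .
\]
For any other $E$, the localizations are defined by these formulas after embedding $X$ by the graph of an equation of $E$.
\item The pullback $p^+\cM=p^*\cM\otimes\omega_{T/X}$ to a line bundle $p:T\to X$ is a twistor module. Let $(\cP,\nabla)$ be a regular meromorphic connection of rank one with finite monodromy and poles along $E$, and let $\eth$ act on it through $\lambda\nabla$. Then $(\cM\otimes\cP)[*E]$ is a twistor module.
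\end{enumerate}
\end{thm}

All of this is in \cite{Moc15}. See \S7.2 there for (1), (2) and the nearby cycles; \S11.2 and Lemma 3.3.15 for (3); \S3.1 and \S3.3 for the formulas in (4); and Proposition 11.3.3, \S11.4 and \S14.3 for (5).

Suppose that $\cN$ has a KM-filtration along each branch. Put $V^i_{-\infty}=0$ and $V^i_\infty=\cN$, and let $\bV_\ba=\bigcap_iV^i_{a_i}$ for $\ba\in(\R\cup\{\infty\})^r$.

\begin{definition}\label{D:compatible}
The module $\cN$ is \emph{$V$-compatible} if, at every point, $\bV_\ba$ is coherent over $\sR_{(X,D)}$ for all $\ba\in\R^r$, and
\begin{equation}\label{E:Gr}
\bV_\ba\Big/\sum_{i:\,a_i<\infty}\bV_\ba\cap V^i_{<a_i}
\end{equation}
is strict for all $\ba\in(\R\cup\{\infty\})^r$.
\end{definition}

These are conditions (2) and (4) of $V^{(0)}$-compatibility in \cite[Definition 3.5]{W22}. The other two conditions there follow from Definition \ref{D:KM}. If $D$ is smooth, compatibility is automatic. For the rest of the section, $\cN$ is $V$-compatible.

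A \emph{box} is a product $\Pi=\prod_i(c_i,a_i]$ in which each side is a bounded interval, a half-line $(-\infty,a_i]$, or the whole line ($c_i=-\infty$, $a_i=\infty$). We attach to it the module
\[
\cN_\Pi=\bV_\ba\Big/\sum_i\bV_\ba\cap V^i_{c_i}.
\]
If the $j$-th side is bounded, $\cN_\Pi$ is killed by a polynomial in $\Theta_j$ with levels in that side.

\begin{lemma}\label{L:box}
Every $\cN_\Pi$ is strict. If the $j$-th side of $\Pi$ is a half-line, then $t_j$ acts injectively on $\cN_\Pi$.
\end{lemma}

\begin{proof}
Suppose that $a_j<\infty$, and cut the $j$-th side at a point $b$. This gives a lower box $\Pi'$, an upper box $\Pi''$, and an exact sequence
\begin{equation}\label{E:cut}
\cN_{\Pi'}\longrightarrow\cN_\Pi\longrightarrow\cN_{\Pi''}\longrightarrow0 .
\end{equation}
Some polynomial in $\Theta_j$ with levels in $(b,a_j]$ maps $V^j_{a_j}$ into $V^j_b$. It preserves every $V^i_c$, so it maps the denominator of $\cN_\Pi$ into that of $\cN_{\Pi'}$. It therefore kills the kernel of the first arrow in \eqref{E:cut}.

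We use induction on the number of half-lines among the sides. Suppose there are none. If $\cN_{\Pi'}$ and $\cN_{\Pi''}$ are strict, that kernel vanishes by Remark \ref{R:Bezout}, and so $\cN_\Pi$ is strict. We may thus cut until each bounded side contains at most one jump. Then $\cN_\Pi$ is zero or of the form \eqref{E:Gr}, hence strict.

Now let the $j$-th side be $(-\infty,a]$. Write $\cQ_a=\cN_\Pi$, and let $a$ vary with the other sides fixed. Multiplication by $t_j^k$ identifies $\cQ_{a+k}$ with $\cQ_a$, so the kernel $K_k$ of $\cQ_a\to\cQ_{a+k}$ is the kernel of $t_j^k$ on $\cQ_a$. The module $\cQ_a$ is finitely generated over the noetherian ring $\sR_{(X,D)}[t_i^{-1}:a_i=\infty]$. So there is $k>0$ with $K_k=K_{k+1}=\cdots$, and then $K_k\cap\cQ_at_j^k=0$. Thus $K_k$ embeds in $\cQ_a/\cQ_at_j^k$. This quotient belongs to the box with $j$-th side $(a-k,a]$, and is strict by induction. But $K_k$ is killed by a polynomial with levels in $(a,a+k]$, so $K_k=0$ by Remark \ref{R:Bezout}. Hence $t_j$ is injective on $\cQ_a$, and $\cQ_a$ embeds in $\cQ_\infty=\varinjlim_l\cQ_{a+l}$, which is strict by induction.
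\end{proof}

\begin{lemma}\label{L:Tor}
Let $J$ be a set of indices for which the sides of $\Pi$ are half-lines, and let $D'=\sum_{i\notin J}D_i$. Then $\cN_\Pi\otimes^L_{\sR_{(X,D)}}\sR_{(X,D')}$ is a strict module in degree $0$.
\end{lemma}

\begin{proof}
Filter $\sR_{(X,D')}$ by the left submodules $\sum_{|\bk|\leq k}\sR_{(X,D)}\eth^\bk$, where $\bk\in\Z_{\geq0}^J$. A monomial $\prod_{i\in J}t_i^{n_i}\eth_{t_i}^{l_i}$ first appears in the step $k=\sum\max(l_i-n_i,0)$. The associated graded module is therefore
\[
\bigoplus_{\bk}\ \sR_{(X,D)}\Big/\sum_{i:\,k_i>0}\sR_{(X,D)}t_i .
\]
The derived tensor product of $\cN_\Pi$ with one of these summands is the Koszul complex of $(t_i)_{k_i>0}$ on $\cN_\Pi$. Dividing by $t_i$ replaces the side $(-\infty,a_i]$ by $(a_i-1,a_i]$. So, by Lemma \ref{L:box}, each $t_i$ is injective modulo the preceding ones, and the final quotient is strict. Each Koszul complex is thus a strict module in degree $0$. This property passes to extensions and direct limits.
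\end{proof}

\begin{prop}[Logarithmic comparison]\label{P:log}
Let $\cM$ be a twistor module such that $\cN=\cM(*D)$ is $V$-compatible. Then $\bV_\0\otimes^L_{\sR_{(X,D)}}\sR_X\simeq\cM[*D]$ along $\lambda=0$. Consequently, for any $f:X\to S$,
\begin{equation}\label{E:log}
\DR_{(X,D)/S}(\Xi\bV_\0)\simeq\DR_{X/S}(\Xi\cM[*D]).
\end{equation}
If $D$ is smooth, the same holds with $V_{<0}$ and $\cM[!D]$.
\end{prop}

\begin{proof}
By Lemma \ref{L:Tor}, $\cW=\bV_\0\otimes^L_{\sR_{(X,D)}}\sR_X$ is a strict module, and $\cW(*D)=\cN$. We show, on stalks, that the natural map $\cW\to\cN$ is an isomorphism onto $\cM[*D]$.

Fix $j$, let $\1^j$ be the $j$-th unit vector, and put
\[
W_a=\bV_{a\1^j}\otimes_{\sR_{(X,D)}}\sR_{(X,D_j)} .
\]
Apply Lemma \ref{L:Tor} to the box with $j$-th side $(c,a]$ and all other sides $(-\infty,0]$. It shows that $W_c\to W_a$ is injective with strict cokernel. The $W_a$ are finitely generated, satisfy $W_at_j=W_{a-1}$, and have union $\cW(*D_j)$. The polynomial in $\Theta_j$ that kills $V^j_a/V^j_{<a}$ also kills $W_a/W_{<a}$, because $\Theta_j$ is central in $\sR_{(X,D_j)}$ modulo $t_j$. So $W_\bullet$ is the KM-filtration of $\cW(*D_j)$, and
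\begin{equation}\label{E:star}
\cW=V^j_0\big(\cW(*D_j)\big)\otimes_{\sR_{(X,D_j)}}\sR_X\qquad\text{for every } j.
\end{equation}

By Theorem \ref{T:facts}(3) and (4), the module $\cM[*D]$ also satisfies \eqref{E:star}. It has no $t_j$-torsion for any $j$, so it lies in $\cN$. Now a module satisfying \eqref{E:star} is determined by its localization $\cN$. Indeed, KM-filtrations are unique and localize. Hence inverting $t_1,\dots,t_{j-1}$ in \eqref{E:star} recovers $\cW[(t_1\cdots t_{j-1})^{-1}]$, with its map to $\cW[(t_1\cdots t_j)^{-1}]$, from the latter module. Taking $j=r,\dots,1$ gives an isomorphism $\cW\simeq\cM[*D]$ compatible with the maps to $\cN$.

To get \eqref{E:log}, reduce modulo $\lambda$ and apply $\otimes^L_{\sA_X}f^*\sA_S$. The last assertion follows in the same way from Theorem \ref{T:facts}(4) and Lemma \ref{L:Tor}.
\end{proof}

\section{The cone construction}

Keep the notation of Theorem \ref{T:main}, put $\cN=\cM(*D)$, and assume that $S$ is affine and $\bd$ is rational. The sign $\pm$ is $+$ in case (1) and $-$ in case (2). Choose $N\geq2$ such that $N\bd$ is integral and
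\[
H=\pm N(L+\bd D)
\]
is the hyperplane class of an embedding $X\subset\PP^{m-1}\times S$. Put $\gamma=\pm1/N$. Let $p:T\to X$ be the total space of $\cO_X(-H)$, with zero section $Z$ and local fibre coordinate $z$. The natural morphism
\[
\pi:T\longrightarrow Y=\C^m\times S
\]
is projective. It restricts to $f$ on $Z=\pi^{-1}(0\times S)$, and it is a closed embedding over the complement of $0\times S$. Put $\tD=p^*D+Z$.

Since $p^*H\sim-Z$, we can fix an isomorphism
\[
p^*\cO_X(L)^{\otimes N}\simeq\cO_T\big(-N(\bd\,p^*D+\gamma Z)\big).
\]
Let $\nabla$ be the connection on $\cP=p^*\cO_X(L)(*\tD)$ whose $N$-th tensor power is the exterior derivative. Its monodromy is finite. Locally $p^*\cO_X(L)$ has a generator $e$ with $e^N=z^{N\gamma}\prod t_i^{Nd_i}$, and then
\[
\nabla e=\Big(\gamma\frac{dz}z+\sum d_i\frac{dt_i}{t_i}\Big)e .
\]
By Theorem \ref{T:facts}(5), we get a twistor module on $T$,
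\[
\tM=(p^+\cM\otimes\cP)[*\tD].
\]

\begin{lemma}\label{L:triangle}
Put $G=p^*F\otimes\cO_T(\lfloor\gamma\rfloor Z)$. There is a distinguished triangle
\[
G[1]\longrightarrow\DR_{T/S}(\Xi\tM)\longrightarrow G\xrightarrow{\ +1\ }.
\]
\end{lemma}

\begin{proof}
Locally $\tM(*\tD)=p^*\cN[z^{-1}]\,\eta$, where $\eta=\frac{dz}z\otimes e$. For $u\in\cN$ and $k\in\Z$,
\[
(uz^k\eta)\,\Theta_i=\big(u(\Theta_i-d_i\lambda)\big)z^k\eta,\qquad
(uz^k\eta)\,z\eth_z=-(k+\gamma)\lambda\,uz^k\eta .
\]
So the steps of index $b$ of the KM-filtrations along $p^*D_i$ and $Z$ are
\[
p^*(V^i_{b+d_i}\cN)[z^{-1}]\,\eta\qquad\text{and}\qquad z^{-\lfloor b+\gamma\rfloor}p^*\cN\,\eta .
\]
Since $\cO_T$ and $\cO_T/(z)$ are flat over $\cO_X$, the intersections and the quotients \eqref{E:Gr} for these filtrations come from those of $\cN$. One pulls back, and then multiplies by a power of $z$, inverts $z$, or reduces modulo $z$. Hence $\tM(*\tD)$ is $V$-compatible. As the relative form $dz/z$ is globally defined,
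\[
\Xi\bV_\0\tM(*\tD)=p^*\big(\Xi\bV_\bd\cN\otimes\cO_X(L)\big)\otimes\cO_T(\lfloor\gamma\rfloor Z).
\]
By Proposition \ref{P:log}, the complex \eqref{E:Koszul} of this module represents $\DR_{T/S}(\Xi\tM)$. Consider the exact sequence
\[
0\longrightarrow\cO_T\cdot z\partial_z\longrightarrow\cT_T(-\log\tD)\longrightarrow p^*\cT_X(-\log D)\longrightarrow0 .
\]
Derivatives of functions and of $\eta$ enter the $\sR$-action with a factor $\lambda$. So logarithmic vector fields act on the module above through $p^*\cT_X(-\log D)$, by the pullback of the action on $\Xi\bV_\bd\cN$. In \eqref{E:Koszul}, the multiples of $z\partial_z$ therefore form a subcomplex isomorphic to $G[1]$, with quotient $G$.
\end{proof}

\begin{lemma}\label{L:single}
We have $\cH^i\pi_+\tM=0$ for $i\neq0$.
\end{lemma}

\begin{proof}
Take $\alpha$ generic, and let $P$ be the de Rham complex of the holonomic module $\Xi_\alpha\tM$, a perverse sheaf. By Theorem \ref{T:facts}(3), this module is locally the external product of a holonomic $\sD_X$-module and the meromorphic connection generated by $z^\gamma$. Since $\gamma\notin\Z$, the de Rham complex of the second factor has zero stalk and zero costalk at $z=0$. So the $*$- and $!$-restrictions of $P$ to $Z$ vanish. By proper base change, so do those of $R\pi_*P$ to $0\times S$. Away from $0\times S$ the complex $R\pi_*P$ is perverse, because $\pi$ is a closed embedding there. Hence $R\pi_*P$ is perverse on $Y$.

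The modules $\cH^i\pi_+\tM$ are twistor modules, so they are strict. It follows that
\[
\Xi_\alpha\cH^i\pi_+\tM=\cH^i\pi_+\Xi_\alpha\tM=0\qquad\text{for } i\neq0,
\]
and we conclude by Theorem \ref{T:facts}(1).
\end{proof}

The last lemma is needed only for the vanishing in negative degrees. It is a depth estimate, of the kind that for Hodge modules follows from Saito's Cohen--Macaulay property \cite{Sa88}. Let $x_1,\dots,x_m$ be the coordinates of $\C^m$, and let
\[
\Gamma=\bigotimes_{k=1}^m\big[\cO_Y\to\cO_Y[x_k^{-1}]\big]
\]
be the complex of flat modules, in degrees $0,\dots,m$, that computes algebraic local cohomology along $0\times S$. For a strict $\sR_Y$-module $\cK$, put
\[
\Phi_m(\cK)=\Gamma\otimes\DR_{Y/S}(\Xi\cK).
\]
Here $\DR_{Y/S}$ is the Koszul complex of $\eth_{x_1},\dots,\eth_{x_m}$. The functor $\Phi_m$ takes short exact sequences of strict modules to triangles, and commutes with direct limits.

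\begin{lemma}\label{L:depth}
If $\cK$ is a twistor module on $Y$, then $\cH^i\Phi_m(\cK)=0$ for $i<0$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $E=\{x_m=0\}$. The kernel and cokernel of $\cK\to\cK[*E]$ are direct images of twistor modules on $E$. On such modules $\Phi_m$ equals $\Phi_{m-1}$, by \eqref{E:push}. By the long exact sequences, it remains to treat $\cK[*E]$.

Let $V_\bullet$ be the KM-filtration of $\cK(*E)$, and put $\cQ=\cK(*E)/V_0$. By Theorem \ref{T:facts}(4), $\cQ$ is an increasing union of iterated extensions of twistor modules on $E$. So it is strict, and by induction $\Phi_{m-1}(\cQ)$ has no cohomology in negative degrees. By \eqref{E:log}, $\DR_{Y/S}(\Xi\cK[*E])$ is the Koszul complex of $\eth_{x_1},\dots,\eth_{x_{m-1}},x_m\eth_{x_m}$ on $\Xi V_0$. Tensoring with the last factor of $\Gamma$ replaces $\Xi V_0$ by $\Xi\cQ[-1]$. Therefore
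\[
\Phi_m(\cK[*E])\simeq\operatorname{Cone}\Big(\Phi_{m-1}(\cQ)\xrightarrow{\ x_m\eth_{x_m}\ }\Phi_{m-1}(\cQ)\Big)[-1],
\]
which has no cohomology in negative degrees either.
\end{proof}

\section{Proofs of the vanishing theorems}

All the statements can be checked on the stalk at a point $s\in S$. Near the compact fibre over $s$, the KM-filtrations have a discrete set of jumps. So we have $V_{a+\epsilon}=V_a$ and $V_{a-\epsilon}=V_{<a}$ there, for all small $\epsilon>0$. We use this, and the openness of relative ampleness, to perturb indices.

\begin{proof}[Proof of Theorem \ref{T:main}]
After raising $\bd$ slightly and shrinking $S$, we are in the setting of \S4. By Lemma \ref{L:single}, $\cK=\pi_+\tM$ is a twistor module. Lemma \ref{L:triangle} and \eqref{E:push} give a distinguished triangle of bounded complexes
\begin{equation}\label{E:main}
R\pi_*G[1]\longrightarrow\DR_{Y/S}(\Xi\cK)\longrightarrow R\pi_*G\xrightarrow{\ +1\ }.
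\end{equation}

(1) Here $G=p^*F$. The middle term of \eqref{E:main} lies in degrees $\leq0$, so the connecting map $R^i\pi_*G\to R^{i+2}\pi_*G$ is injective for $i>0$. By boundedness, $R^i\pi_*G=0$ for all $i>0$. Restrict this, as a sheaf, to $0\times S$. Proper base change gives
\[
R^if_*\big(F\otimes_{\cO_X}\cO_T|_Z\big)=0\qquad\text{for } i>0,
\]
where $\cO_T|_Z$ is the sheaf of germs of functions along $Z=X$. Taking the value at $z=0$ makes $\cO_X$ a direct summand of $\cO_T|_Z$. Hence $R^if_*F=0$ for $i>0$.

(2) Here $G=p^*F\otimes\cO_T(-Z)$. The functions $x_k$ generate the ideal of $Z$, so $\pi^*\Gamma\simeq[\cO_T\to\cO_T(*Z)]$. Thus $\pi^*\Gamma\otimes G\simeq F'[-1]$, where
\[
F'=F\otimes_{\cO_X}\frac{\cO_T(*Z)}{\cO_T(-Z)}=\bigoplus_{k\geq0}F\otimes\cO_X(-kH).
\]
Tensor \eqref{E:main} with $\Gamma$. By the projection formula we get a triangle
\[
Rf_*F'\longrightarrow\Phi_m(\cK)\longrightarrow Rf_*F'[-1]\xrightarrow{\ +1\ }.
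\]
By Lemma \ref{L:depth}, the connecting map $R^{i-2}f_*F'\to R^if_*F'$ is surjective for $i<0$. By boundedness, $R^if_*F'=0$ for all $i<0$, and $F$ is a direct summand of $F'$.
\end{proof}

We prove the two theorems of the introduction over an arbitrary $S$, which also proves Corollary \ref{C:relative}.

\begin{proof}[Proof of Theorem \ref{T:KV}]
Take $0<\epsilon'\ll\epsilon\ll1$. The divisor
\[
A'=aA+\epsilon\be C=(a-\epsilon)A+\epsilon(A+\be C)
\]
is $f$-ample. For $\bd=(-\bb-\epsilon'\1,\,-\bc+\epsilon\be)$ we have $\bV_\bd=\bV^B_{<-\bb}\bV^C_{-\bc}$, and $L+\bd D\equiv_{\num}A'-\epsilon'B$ is $f$-ample. So Theorem \ref{T:main}(1) gives the first vanishing. For $\bd=(\bb,\,\bc-\epsilon\be-\epsilon'\1)$ we have $\bV_\bd=\bV^B_\bb\bV^C_{<\bc}$, and $L-\bd D\equiv_{\num}A'+\epsilon'C$ is $f$-ample. So Theorem \ref{T:main}(2), applied to $-L$, gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Saito}]
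Let $q:X'\to X$ be the $\PP^1$-bundle that compactifies the total space of $\cO_X(E)$. Its sections at zero and infinity satisfy $X_0-X_\infty\sim q^*E$. Let $\iota:X\to X'$ be the graph of the section defining $E$. Put $\cM'=\iota_+\cM$ and $D=X_0+X_\infty$. The divisor $D$ is smooth, so $\cM'(*D)$ is $V$-compatible. Since $\cM'$ vanishes near $X_\infty$, Theorem \ref{T:facts}(4) gives $\cM'[*D]=\iota_+(\cM[*E])$ and $\cM'[!D]=\iota_+(\cM[!E])$.

Take $0<\epsilon'\ll\epsilon\ll1$ and $\bd=(\epsilon+\epsilon',-\epsilon)$. The divisor $L+\epsilon E$ is $f$-ample and $X_0$ is $q$-ample, so
\[
q^*L+\bd D\equiv_{\num}q^*(L+\epsilon E)+\epsilon'X_0
\]
is ample over $S$. The index along $X_\infty$ has no effect on the filtration of $\cM'(*D)$, so $\bV_\bd=V_0$ and $\bV_{-\bd}=V_{<0}$. By Proposition \ref{P:log} and \eqref{E:push},
\begin{align*}
\DR_{(X',D)/S}(\Xi\bV_\bd)&\simeq\iota_*\DR_{X/S}(\Xi\cM[*E]),\\
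\DR_{(X',D)/S}(\Xi\bV_{-\bd})&\simeq\iota_*\DR_{X/S}(\Xi\cM[!E]).
\end{align*}
Now apply Theorem \ref{T:main}(1) to $(q^*L,\bd)$, and Theorem \ref{T:main}(2) to $(-q^*L,-\bd)$.
\end{proof}

\end{document}
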